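\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\zz}{\mathbf Z}
\newcommand{\qq}{\mathbf Q}
\newcommand{\rr}{\mathbf R}
\newcommand{\cc}{\mathbf C}
\newcommand{\Bl}{\operatorname{Bl}}

\newtheorem*{main}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{question}{Question}

\begin{document}

\title{The slicing number is not bounded by the 4--genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Livingston conjectured that knots of 4--genus one can have arbitrarily large slicing number. This is proved, and all triples of values taken by the 4--genus, the signed slicing number and the slicing number are determined.
\end{abstract}

\maketitle

The \emph{slicing number} $u_s(K)$ of a knot $K$ is the least number of crossing changes that turn $K$ into a slice knot. It lies between the 4--genus $g_s(K)$ and the unknotting number $u(K)$. Answering a question of Askitas, Livingston \cite{l} showed that $g_s(7_4)=1$ while $u_s(7_4)=2$; work of Murakami and Yasuhara \cite{my} gives the same values for $8_{16}$. Livingston also introduced the signed invariant $U_s(K)$, the least value of $\max(m,n)$ such that $m$ positive and $n$ negative crossing changes make $K$ slice. One has
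\begin{equation}\label{ineq}
g_s(K)\le U_s(K)\le u_s(K)\le 2U_s(K),
\end{equation}
and all three invariants vanish if $g_s$ does. He conjectured that $u_s-g_s$ and $U_s-g_s$ are unbounded, and, more strongly, that the first difference is unbounded among knots with $g_s=1$.

We will prove the strong form of the conjecture. In fact, every triple of positive integers allowed by \eqref{ineq} occurs.

\begin{main}
Let $g,p,q$ be integers with $1\le g\le p$ and $0\le q\le p$. There is a knot $K$ with
\[
g_s(K)=g,\qquad U_s(K)=p,\qquad u_s(K)=u(K)=p+q .
\]
These equalities hold in both the smooth and the topological locally flat categories. In particular, for every $p\ge1$ there is a knot with $g_s=1$ and $U_s=u_s=p$.
\end{main}

Without the restriction on the genus, Livingston's conjectures are known. Owens \cite{o} found knots with $g_s=n$ and $U_s>n$ for each $n$, and Owens and Strle \cite{os} extended his obstruction to immersed disks. Daemi and Scaduto \cite{ds} used singular instantons to show that $U_s-g_s\ge n/5$ for the sum of $n$ copies of $7_4$. That $u_s-g_s$ is unbounded also follows from the work of Juh\'asz and Zemke \cite{jz} and of Feller and Park \cite{fp}, the latter applying in the topological category as well. In each of these families the gap becomes large only as the genus does, and the lower bound proved for $u_s$ is at most $2g_s$.

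Our proof rests on a difference between the relations that genus and double points impose on a knot group. A handle of a surface can make a meridian $\mu$ commute with an arbitrary element $w$. A double point only makes $\mu$ commute with another meridian, $w\mu w^{-1}$. In additive notation the first relation is $(t-1)w=0$ and the second is $(t-1)^2w=0$. The Alexander module cannot tell these apart, since $t-1$ acts invertibly on it. Its exterior square can.

To turn this difference into an obstruction we use infection and the von Neumann $\rho$--invariant, following Cochran, Orr and Teichner \cite{cot1,cot2}. The device of overwhelming the Cheeger--Gromov bound with a companion of large signature is due to Cochran and Teichner \cite{ct}; it was applied to the 4--genus in \cite{cha,cmp}. Our final count of crossing changes, with signs, is close to the arguments of Borodzik and Friedl \cite{bf}. Basic knot theory can be found in \cite{r}, and the facts we need about locally flat surfaces in \cite{fq}. In the last section we discuss generalized crossing changes, and also the 4--dimensional clasp number, for which the corresponding problem is not settled here.

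\section{Background}

Manifolds are compact, connected and oriented, and 4--manifolds are topological. For a knot $K$ we write $E_K$ for the exterior, $\pi_K$ for its fundamental group, and $M_K$ for the result of 0--surgery. Set $[a,b]=aba^{-1}b^{-1}$ and
\[
\Lambda=\qq[t,t^{-1}],\qquad \delta=t-1+t^{-1},\qquad \zeta=e^{\pi i/3}.
\]
The roots of $\delta$ are $\zeta$ and $\bar\zeta$.

Let $X$ be a manifold such that $H_1(X;\zz)$ is infinite cyclic, generated by a based loop $\mu$, and let $\pi=\pi_1(X)$. The rational Alexander module is $A(X)=H_1(X;\Lambda)=(\pi'/\pi'')\otimes\qq$, with $t$ acting as conjugation by $\mu$. It is finite dimensional over $\qq$, and $t-1$ acts invertibly on it. There is a homomorphism
\begin{equation}\label{metab}
\pi\to A(X)\rtimes\langle t\rangle,\qquad w\mu^k\mapsto [w]\,t^k\quad (w\in\pi').
\end{equation}
We write $A(K)$ for $A(E_K)=A(M_K)$, and $\Bl$ for its $\qq(t)/\Lambda$--valued Blanchfield form.

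Call a 4--manifold $W$ a \emph{filling} for $K$ if $\partial W=M_K$ and $H_1(M_K;\zz)\to H_1(W;\zz)$ is an isomorphism. Its intersection form is nonsingular, with positive and negative indices $b^+(W)$ and $b^-(W)$. The space $H_2(W;\qq(t))\cong H_2(W,M_K;\qq(t))$ has dimension $b_2(W)$ and carries a nonsingular Hermitian intersection form $\lambda$. We need two standard facts; see \cite[Section 3]{cha} for the first, which fixes our sign convention for $\Bl$, and \cite{p} for the second.

\begin{theorem}\label{classical}
Let $W$ be a filling for $K$.
\begin{enumerate}
\item For $Y,Y'\in H_2(W,M_K;\Lambda)$, $\lambda(Y,Y')\equiv\Bl(\partial Y,\partial Y')$ modulo $\Lambda$.
\item If $z$ is a transcendental unit complex number, then the signature of $\lambda$ at $t=z$ differs from the signature of $W$ by the Levine--Tristram signature $\pm\sigma_K(z)$.
\end{enumerate}
\end{theorem}

A group is \emph{PTFA} if it has a finite normal series with torsion-free abelian quotients. Given a closed 3--manifold $N$ and a homomorphism $\phi$ from $\pi_1(N)$ to a countable PTFA group $\Gamma$, there is a real number $\rho(N,\phi)$, the difference between the $L^2$--signature and the ordinary signature of a bounding 4--manifold. For a knot $J$, let $\rho_0(J)$ be the average of $\sigma_J$ over the circle. Connected sums of trefoils show that $|\rho_0(J)|$ can be arbitrarily large.

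To \emph{infect} a 3--manifold by $J$ along disjoint framed curves $\eta_1,\dots,\eta_g$ is to replace a tubular neighborhood of each $\eta_j$ by a copy of $E_J$. The meridian of $J$ is glued to the longitude of $\eta_j$, and the longitude of $J$ to the inverse of its meridian.

\begin{theorem}\label{rho}
Let $N$, $\Gamma$ and $\phi$ be as above.
\begin{enumerate}
\item There is a constant $\kappa(N)$, independent of $\Gamma$ and $\phi$, such that $|\rho(N,\phi)|\le\kappa(N)$.
\item If $N=\partial V$ and $\phi$ extends over $\pi_1(V)$, then $|\rho(N,\phi)|\le 2b_2(V)$.
\item Let $N'$ be obtained by infecting $N$ by $J$ along $\eta_1,\dots,\eta_g$. If $\phi'\colon\pi_1(N')\to\Gamma$ has abelian image on each copy of $\pi_J$, then it induces $\phi\colon\pi_1(N)\to\Gamma$, and
\[
\rho(N',\phi')=\rho(N,\phi)+\rho_0(J)\cdot\#\{j:\phi(\eta_j)\ne1\}.
\]
\end{enumerate}
\end{theorem}

Statement 1 is due to Cheeger and Gromov \cite{cg}; see also \cite{cha2}. Statement 2 is \cite[Theorem 1.1(1)]{cha}. Statement 3 is proved in \cite[Section 3]{cot2} for 0--surgeries, and the argument applies to any $N$, as follows. Glue copies of $M_J\times I$ to $N\times I$ along solid tori to obtain a cobordism over $\Gamma$ from $N\amalg gM_J$ to $N'$. With coefficients in $\qq$ or in the skew field of fractions of $\qq\Gamma$, the first homology of each solid torus injects into that of $M_J$. Hence the second homology of the cobordism comes from its boundary, and both of its signatures vanish. Each copy of $M_J$ contributes $\rho_0(J)$ if its meridian survives in $\Gamma$, and $0$ otherwise.

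\section{Crossing Changes and 4--Manifolds}\label{crossings}

Suppose that $m$ positive and $n$ negative crossing changes convert $K$ into a topologically slice knot $K'$. We may assume that they take place in disjoint balls. Choose a base point and a meridian $\mu$, common to $K$ and $K'$, away from these balls. The trace of the crossing changes, capped with a slice disk for $K'$, is an immersed disk in $B^4$ with boundary $K$ and $m+n$ double points. Let $Z$ be its exterior, and let $X\subset Z$ be the exterior of the slice disk.

\begin{lemma}\label{Z}
With this notation:
\begin{enumerate}
\item Up to homotopy, $Z$ is obtained from $X$ by attaching $m+n$ 2--cells, along loops of the form $[\mu,w\mu w^{-1}]$ with $w$ in the commutator subgroup of $\pi_{K'}$. In particular $H_1(Z;\zz)=\zz$ and $b_2(Z)=m+n$.
\item The groups $\pi_K$ and $\pi_{K'}$ have the same image in $\pi_1(Z)$.
\item $\partial Z=E_K\cup P_{m,n}$, where the 3--manifold $P_{m,n}$, together with the meridian and longitude on its boundary torus, depends only on $m$ and $n$.
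\item There is a filling $W$ for $K$ such that $(b^+(W),b^-(W))$ is $(m,n)$ or $(n,m)$, and the inclusion $E_K\to W$ factors through $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
The exterior of the two strands in a crossing ball has the homotopy type of a wedge of two meridians. The exterior of their trace, a pair of transverse disks in a 4--ball, has the homotopy type of a torus with this wedge as its 1--skeleton. Elsewhere the trace is a product. Thus the exterior of the whole trace is obtained, up to homotopy, from either one of $E_K$ and $E_{K'}$ by attaching a 2--cell along a commutator of two meridians for each crossing. Any two meridians are conjugate by an element of the commutator subgroup, and $X$ has the homology of a circle. This gives Statements 1 and 2.

A regular neighborhood of the immersed disk is a self-plumbed 2--handle. Together with its attaching region, it is determined by the number of plumbings of each sign. Let $P_{m,n}$ be the part of its boundary outside the attaching region. On $\partial P_{m,n}$ the meridian of $K$ is the boundary of a normal disk. The longitude is the only slope that is rationally null homologous in $Z$, so it is the slope that is rationally null homologous in $P_{m,n}$. This gives Statement 3.

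For Statement 4, blow up each double point, as in \cite{cl}. Use $\mathbf{CP}^2$ or $\overline{\mathbf{CP}}{}^2$, according to the sign of the double point, so that the two sheets meet the exceptional sphere with opposite signs. The result is a null homologous embedded disk in a connected sum of $B^4$ with $m$ projective planes of one orientation and $n$ of the other. Its exterior $W$ is a filling with the same intersection form as this connected sum. All changes were made inside the regular neighborhood, so $W$ contains $Z$.
\end{proof}

Embedded surfaces also give fillings, by a well-known construction.

\begin{lemma}\label{surface}
If $K$ bounds a locally flat surface of genus $h$ in $B^4$, then it has a filling with $b^+=b^-=h$.
\end{lemma}

\begin{proof}
Let $F$ be the surface and $V$ its exterior. Frame $F$ so that curves on $F$ push off to null homologous curves in $V$. Let $H$ be a handlebody with boundary $F\cup D^2$, and set $W=V\cup_{F\times S^1}(H\times S^1)$. This is a filling, and $b_2(W)=\chi(W)=2h$. The map $H_2(F\times S^1)\to H_2(V)$ is an isomorphism, so $H_2(H\times S^1)\cong\zz^h$ injects into $H_2(W)$. The intersection form vanishes on this subgroup.
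\end{proof}

\section{A Nilpotent Extension of the Alexander Module}\label{nilpotent}

Let $A$ be a $\Lambda$--module of finite dimension over $\qq$. Then $t$ acts diagonally on the exterior square $\bigwedge^2_\qq A$. Let $C(A)$ be the largest quotient of $\bigwedge^2A$ on which $t-1$ is nilpotent, and write $a\wedge a'$ also for the image of this element in $C(A)$. The projection identifies the generalized 1--eigenspace of $t$ with $C(A)$. Consequently an inclusion $B\subset A$ induces an \emph{inclusion} $C(B)\subset C(A)$.

Make $A\times C(A)$ into a group by the rule
\[
(a,e)(a',e')=(a+a',\,e+e'+\tfrac12\,a\wedge a').
\]
Here $C(A)$ is central and $[(a,e),(a',e')]=(0,a\wedge a')$. Define
\[
G(A)=(A\times C(A))\rtimes\langle t\rangle,\qquad t(a,e)t^{-1}=(ta,te).
\]
This construction is functorial, and it too preserves inclusions. If $S\subset C(A)$ is a $\Lambda$--submodule, then $S$ is normal in $G(A)$, and $G(A)/S$ is a countable PTFA group mapping onto $A\rtimes\langle t\rangle$.

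\begin{lemma}\label{lift}
Let $X$ be a manifold with a based loop $\mu\colon S^1\to X$ that is a homology equivalence. Let $A(X)\to A$ be a module homomorphism and let $S\subset C(A)$ be a submodule. Then the induced homomorphism $\pi_1(X)\to A\rtimes\langle t\rangle$ has exactly one lift to $G(A)/S$ that sends $\mu$ to $t$.
\end{lemma}

\begin{proof}
The kernel of $G(A)/S\to A\rtimes\langle t\rangle$ is the abelian group $C=C(A)/S$. As a $\pi_1(X)$--module it has a finite filtration with trivial modules as quotients, so $H^*(X;C)\to H^*(S^1;C)$ is an isomorphism. The obstruction to lifting lies in $H^2(\pi_1(X);C)$, which injects into $H^2(X;C)=0$. Hence lifts exist. They are permuted freely and transitively by the group of crossed homomorphisms, $H^1(X,*;C)$. Evaluation on $\mu$ is the isomorphism $H^1(X,*;C)\to H^1(S^1,*;C)=C$, so exactly one lift takes the value $t$ on $\mu$.
\end{proof}

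In particular, a knot $K$ with a chosen meridian has a canonical homomorphism $\Psi_K\colon\pi_K\to G(A(K))$. The next result is the step that distinguishes crossing changes from genus.

\begin{theorem}\label{extend}
Let $Z$ be as in Section \ref{crossings}. Set $A=A(Z)$, let $B\subset A$ be the image of $A(K)$, and let
\[
\Gamma=G(A)/(t-1)^2C(B).
\]
Then the composition of $\Psi_K$ with $G(A(K))\to G(B)\to\Gamma$ extends over $\pi_1(Z)$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{lift} to the slice disk exterior $X$ and the map $A(X)\to A$ to obtain $\psi\colon\pi_1(X)\to G(A)$. By Lemma \ref{Z}(2), the image of $A(K')$ in $A$ is also $B$. By uniqueness, the restriction of $\psi$ to $\pi_{K'}$ is $\Psi_{K'}$ followed by $G(A(K'))\to G(B)\subset G(A)$. Thus $\psi(\pi_{K'})\subset G(B)$.

Let $r=[\mu,w\mu w^{-1}]=[\mu,[w,\mu]]$ be one of the relators in Lemma \ref{Z}(1), and write $\psi(w)=(b,e)$ with $b\in B$ and $e\in C(B)$. The class of $r$ in $A$ is $-(t-1)^2b$. This is zero, since $r$ is trivial in $\pi_1(Z)$. As $t-1$ is invertible on $A$, we have $b=0$. Therefore
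\[
\psi(r)=(0,-(t-1)^2e)\in(t-1)^2C(B),
\]
and $\psi$ descends to a homomorphism $\pi_1(Z)\to\Gamma$. Its restriction to $\pi_K$ and the composition in the statement both lift the natural map $\pi_K\to A\rtimes\langle t\rangle$, and both send $\mu$ to $t$. They agree by Lemma \ref{lift}.
\end{proof}

It matters here that we divide only by $(t-1)^2C(B)$, and not by $(t-1)^2C(A)$. We have no control over $A$, but $B$ is a quotient of $A(K)$. The following lemma shows that a single relation in $C(B)/(t-1)^2C(B)$ can force many relations in $B$, just as a sum of squares vanishes only if every term does.

\begin{lemma}\label{positive}
Let $A$ be a $\Lambda$--module generated by $x_1,\dots,x_\ell$ and annihilated by a power of $\delta$, and let $e_0\in C(A)$. For every sufficiently large integer $k$, the element
\[
e=e_0+k\sum_i x_i\wedge tx_i
\]
has the following property: if $B$ is a quotient of $A$ and the image of $(t-1)e$ in $C(B)$ lies in $(t-1)^2C(B)$, then $\delta B=0$.
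\end{lemma}

\begin{proof}
For a $\qq$--linear map $\alpha\colon A\to\cc$, define $h_\alpha\colon\bigwedge^2A\to\rr$ by
\[
h_\alpha(a\wedge a')=\operatorname{Im}\big(\overline{\alpha(a)}\,\alpha(a')\big).
\]
Let $V$ be the finite dimensional complex vector space of maps $\beta$ with $\beta\circ t=\zeta\beta$. For $\beta\in V$ the functional $h_\beta$ is $t$--invariant, so it is defined on $C(A)$, and
\[
h_\beta(e)=h_\beta(e_0)+k\,\frac{\sqrt3}{2}\sum_i|\beta(x_i)|^2 .
\]
Both terms are real quadratic forms in $\beta$, and the sum over $i$ is positive definite because the $x_i$ generate $A$. Take $k$ so large that $h_\beta(e)>0$ for all nonzero $\beta\in V$.

Suppose that $B$ is a quotient with $\delta B\ne0$. The action of $t$ on $\operatorname{Hom}_\qq(B,\cc)$ has only $\zeta$ and $\bar\zeta$ as eigenvalues, and it is not diagonalizable. Complex conjugation interchanges the two generalized eigenspaces, so there is a Jordan block of size at least two for $\zeta$. Thus there are $\alpha,\beta\colon B\to\cc$ with
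\[
\beta\ne0,\qquad \beta\circ t=\zeta\beta,\qquad \alpha\circ t=\zeta(\alpha+\beta).
\]
For an integer $s$ we have $\alpha\circ t^s=\zeta^s(\alpha+s\beta)$. Hence for $y\in\bigwedge^2B$ the number $h_\alpha(t^sy)=h_{\alpha+s\beta}(y)$ is a polynomial in $s$ of degree at most two, in which the coefficient of $s^2$ is $h_\beta(y)$. Taking differences,
\[
h_\alpha((t-1)^2y)=2h_\beta(y),\qquad h_\alpha((t-1)^3y)=0 .
\]
In particular, $h_\alpha$ is defined on $C(B)$. If $(t-1)e=(t-1)^2y$ in $C(B)$, then
\[
2h_\beta(e)=h_\alpha((t-1)^2e)=h_\alpha((t-1)^3y)=0.
\]
Since $\beta$ pulls back to a nonzero element of $V$, this contradicts the choice of $k$.
\end{proof}

\section{Construction of the Knots}\label{construction}

Our knots are obtained from a ribbon knot by tying knots in $g$ pairs of strands. To keep control of the unknotting number we use the following lemma twice.

\begin{lemma}\label{arcs}
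Let $L$ be the unknot or the Hopf link, and let $L'$ be obtained from $L$ by crossing changes in a fixed collection of disjoint balls. Let $\tau_1,\dots,\tau_g$ be disjoint arcs that miss the balls and meet $L$ exactly in their endpoints. For each $j$, let $w_j$ lie in the commutator subgroup of $\pi_1(S^3-L')$, based at the midpoint of $\tau_j$.

Then there is an isotopy of $S^3$, fixed near $L$, that carries the $\tau_j$ to arcs $\tau_j'$ with two properties: $\tau_j'$ misses the original balls, and in the complement of $L'$ it is homotopic, relative to its ends, to $\tau_j$ with the loop $w_j$ inserted.
\end{lemma}

\begin{proof}
Let $Y$ be the exterior of the union of $L$ and the balls. The exteriors of $L$ and of $L'$ are each obtained from $Y$ by adding one 2--handle for every ball, with core the disk that separates the two strands. So $w_j$ is represented by a loop in $Y$. This loop has linking number zero with each component of $L'$, and hence with each component of $L$. Since $\pi_1(S^3-L)$ is abelian, the loop is trivial there. In $\pi_1(Y)$ it is therefore a product of conjugates of the attaching circles of the handles for $L$ and of their inverses.

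Sliding $\tau_j$ over one of these handles, along a path in $Y$, inserts one such conjugate and is an isotopy in $S^3-L$. By general position the paths can be taken to be embedded and otherwise disjoint from the arcs. A sequence of such slides gives the result.
\end{proof}

Ribbon knots with a prescribed Alexander module of the form $\Lambda/(f^2)$ are constructed in \cite[Theorem 5.18]{cha3}. We need one that also has unknotting number one.

\begin{lemma}\label{seed}
There are ribbon knots $R_+$ and $R_-$ of unknotting number one such that $A(R_\pm)\cong\Lambda/(\delta^4)$, with a generator $x$ that is represented by a loop and satisfies $\Bl(x,x)=\pm\delta^{-4}$.
\end{lemma}

\begin{proof}
Take the two-crossing diagram of the Hopf link $L$. Changing the first crossing gives the unlink $L'$. The oriented smoothing of the second crossing is a band move that converts $L$ into the unknot. The core $\tau$ of the band is the vertical arc at that crossing. The meridians $a$ and $b$ at its ends, based along $\tau$, freely generate $\pi_1(S^3-L')$.

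Apply Lemma \ref{arcs} to $\tau$ and an element $w$ of the commutator subgroup, carrying the band along. The new band still converts $L$ into the unknot. It converts $L'$ into a ribbon knot $R_w$, which is therefore one crossing change from the unknot. The exterior of the ribbon disk has the homotopy type of the presentation complex of $\langle a,b\mid wbw^{-1}a^{-1}\rangle$. By Fox calculus, its Alexander module has order
\[
f(t)=1+(1-t)\,\frac{\partial w}{\partial b}\Big|_{a=b=t},
\]
and $R_w$ has Alexander polynomial $f(t)f(t^{-1})$ \cite{fm}. The derivative appearing here is additive on the commutator subgroup, and it takes the value $t^i(t-1)$ on $a^i[a,b]a^{-i}$. So $f$ can be any integral Laurent polynomial congruent to 1 modulo $(t-1)^2$. Since $\delta=1+t^{-1}(t-1)^2$, we can choose $w$ with $f=\delta^2$.

The surgery description of a knot of unknotting number one shows that its Alexander module is cyclic, generated by a meridian $x$ of a lift of the surgery curve, and that $\Bl(x,x)=\pm1/\Delta$, where $\Delta$ is the symmetrized Alexander polynomial \cite{r,bf}. Here $\Delta=\delta^4$. Taking the mirror image reverses the sign, so $R_w$ and its mirror image are the required knots, in some order.
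\end{proof}

Now fix $g,p,q$ as in the Main Theorem, and let $R$ be the connected sum of $p$ copies of $R_+$ and $q$ copies of $R_-$. The module $A(R)$ is annihilated by $\delta^4$. It has generators $x_1,\dots,x_{p+q}$ that are mutually orthogonal for $\Bl$, with
\begin{equation}\label{blanch}
\Bl(x_i,x_i)=\delta^{-4}\quad(i\le p),\qquad \Bl(x_i,x_i)=-\delta^{-4}\quad(i>p).
\end{equation}
Crossing changes in $p+q$ disjoint balls convert $R$ into an unknot $U$. Choose a further ball $B_0$, disjoint from these and meeting $R$ in a trivial arc, and place the base point and the meridian $\mu$ in it. Let $\xi_i\in\pi_R'$ represent $x_i$, and write $\Psi_R(\xi_1)=(x_1,e_0)$. Choose $k$ as in Lemma \ref{positive} for the module $A(R)$ and this $e_0$, and set
\[
v_1=\xi_1\Big(\prod_{i=1}^{p+q}[\xi_i,\mu\xi_i\mu^{-1}]\Big)^{k},\qquad v_j=\xi_j\quad(2\le j\le g).
\]
Then $v_j$ represents $x_j$ for each $j\le g$, and
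\begin{equation}\label{v1}
\Psi_R(v_1)=(x_1,e),\qquad e=e_0+k\sum_i x_i\wedge tx_i .
\end{equation}

Inside $B_0$, push $g$ small fingers out of the knot, and let $D_j$ be a small disk cutting across the $j$th finger. It meets $U$ in two points of opposite sign, and we regard it as a thin neighborhood of an arc $\tau_j\subset D_j$ joining them. Use Lemma \ref{arcs}, with $L=U$ and $L'=R$, to insert $v_j$ into $\tau_j$, carrying the disks along. From now on $D_j$ denotes the new disk, taken thin enough to miss the crossing balls, and $\eta_j=\partial D_j$. Two properties follow from the construction.
\begin{itemize}
\item The link $U\cup\eta_1\cup\dots\cup\eta_g$ is trivial, since it was trivial before the isotopy.
\item Suitably oriented, $\eta_j$ is conjugate in $\pi_R$ to $[\mu,v_j]$, since the meridians at the two ends of the new arc, compared along that arc, are $\mu$ and $v_j\mu v_j^{-1}$.
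\end{itemize}

Let $\kappa$ be the largest of the constants $\kappa(E_R\cup P_{m,n})$ with $m+n\le2p$. Note that $E_R\cup P_{0,0}=M_R$. Choose a knot $J$ with
\begin{equation}\label{J}
|\rho_0(J)|>\kappa+4p .
\end{equation}
Finally, let $K$ be obtained from $R$ by tying the two strands that pass through each $D_j$ into the knot $J$, with framing zero. Thus $E_K$ is the result of infecting $E_R$ by $J$ along the $\eta_j$.

\begin{theorem}\label{upper}
The knot $K$ can be unknotted by $p+q$ crossing changes, and it bounds a smooth surface of genus $g$ in $B^4$.
\end{theorem}

\begin{proof}
The tying takes place near the $D_j$, away from the crossing balls. So the $p+q$ crossing changes convert $K$ into the infection of $U$ along the $\eta_j$. This is the unknot, because $U\cup\eta_1\cup\dots\cup\eta_g$ is trivial.

Near $D_j$ the two strands of $K$ are the oppositely oriented edges of a knotted strip. One oriented band move cuts the strip, after which its two halves can be retracted. A second band move rejoins them to give the strands of $R$. These $2g$ moves form a cobordism of genus $g$ from $K$ to the ribbon knot $R$.
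\end{proof}

\section{The Lower Bounds}

Throughout this section $K$ is the knot just constructed. We will prove the following two results, which together with Theorem \ref{upper} give the Main Theorem.

\begin{theorem}\label{lower}
Suppose that $m$ positive and $n$ negative crossing changes convert $K$ into a topologically slice knot, and that $m+n\le2p$. Then $\max(m,n)\ge p$ and $\min(m,n)\ge q$.
\end{theorem}

\begin{theorem}\label{genus}
Every locally flat surface in $B^4$ bounded by $K$ has genus at least $g$.
\end{theorem}

We first set up some notation and prove two lemmas. Collapsing each copy of $E_J$ to a solid torus gives a map $E_K\to E_R$. The $\eta_j$ have linking number zero with $R$, so $R$ has a Seifert surface that misses them, and this becomes a Seifert surface for $K$ with the same Seifert matrix. Hence the map identifies $A(K)$ with $A(R)$, preserving the Blanchfield form, and $\sigma_K(z)=\sigma_R(z)=0$ for transcendental $z$. By Lemma \ref{lift}, $\Psi_K$ is the composition of $\pi_K\to\pi_R$ with $\Psi_R$.

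\begin{lemma}\label{die}
Let $V$ be a 4--manifold with $b_2(V)\le2p$ and $\partial V=E_K\cup P_{m,n}$, where $m+n\le2p$. Let $\pi_1(V)\to\Gamma$ be a homomorphism to a countable PTFA group whose restriction to $\pi_K$ factors through a homomorphism $\phi\colon\pi_R\to\Gamma$. Then $\phi(v_j)$ commutes with $\phi(\mu)$ for each $j$.
\end{lemma}

\begin{proof}
The manifold $\partial V$ is obtained by infecting $E_R\cup P_{m,n}$ along the $\eta_j$, and each copy of $\pi_J$ has cyclic image in $\pi_R$. If $\nu$ is the number of $j$ with $\phi(\eta_j)\ne1$, the three parts of Theorem \ref{rho} give
\[
\nu\,|\rho_0(J)|\le\kappa+2b_2(V)\le\kappa+4p .
\]
By \eqref{J}, $\nu=0$. Since $\eta_j$ is conjugate to $[\mu,v_j]$, the result follows.
\end{proof}

\begin{lemma}\label{count}
Let $W$ be a filling for $K$. Suppose that the kernel of $A(K)\to A(W)$ contains mutually orthogonal elements $y_1,\dots,y_r$ with $\Bl(y_i,y_i)=\epsilon\,\delta^{-2s}$, for a fixed sign $\epsilon$ and a fixed $s\ge1$. Then $b^\epsilon(W)\ge r$.
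\end{lemma}

\begin{proof}
Choose $Y_i\in H_2(W,M_K;\Lambda)$ with $\partial Y_i=y_i$. By Theorem \ref{classical}(1), the matrix $(\lambda(Y_i,Y_j))$ has the form $\epsilon\,\delta^{-2s}I+Q(t)$, where $Q$ has entries in $\Lambda$. On the unit circle $Q$ is bounded, while $\delta$ is real and vanishes at $\zeta$. So at a transcendental point $z$ of the circle close to $\zeta$, this matrix is definite of sign $\epsilon$. Thus $\lambda$, evaluated at $z$, is definite of sign $\epsilon$ on a subspace of dimension $r$. Since $\sigma_K(z)=0$, Theorem \ref{classical}(2) shows that this form has the same rank and signature as the intersection form of $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Let $Z$ and $W$ be the manifolds of Lemma \ref{Z}, and let $B$ be the image of $A(K)=A(R)$ in $A(Z)$. Theorem \ref{extend} provides a homomorphism $\pi_1(Z)\to\Gamma$ whose restriction to $\pi_K$ factors through $\Psi_R$. Since $b_2(Z)=m+n\le2p$, Lemma \ref{die} shows that the image of $v_1$ in $\Gamma$ commutes with $t$. By \eqref{v1}, the images of $(x_1,e)$ and $(tx_1,te)$ in $G(B)$ are then equal modulo $(t-1)^2C(B)$. In particular, the image of $(t-1)e$ in $C(B)$ lies in $(t-1)^2C(B)$. By Lemma \ref{positive}, $\delta B=0$.

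Hence each of the $p+q$ elements $y_i=\delta x_i$ maps to zero in $A(Z)$, and so in $A(W)$. They are mutually orthogonal, and by \eqref{blanch} we have $\Bl(y_i,y_i)=\delta^{-2}$ for $i\le p$ and $\Bl(y_i,y_i)=-\delta^{-2}$ for $i>p$. Lemma \ref{count} gives $b^+(W)\ge p$ and $b^-(W)\ge q$. These two indices are $m$ and $n$ in some order, and $p\ge q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{genus}]
Suppose that $K$ bounds a surface of genus $h\le g$, and let $W$ be the filling of Lemma \ref{surface}. Then $b_2(W)=2h\le2p$, so Lemma \ref{die} applies to the homomorphism $\pi_1(W)\to A(W)\rtimes\langle t\rangle$ of \eqref{metab}. It shows that $(t-1)x_j$, and therefore $x_j$, maps to zero in $A(W)$ for $1\le j\le g$. As $g\le p$, each of these elements has self-pairing $\delta^{-4}$. By Lemma \ref{count}, $h=b^+(W)\ge g$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Theorems \ref{upper} and \ref{genus} give $g_s(K)=g$. If $m$ positive and $n$ negative crossing changes make $K$ slice, then $\max(m,n)\ge p$ and $m+n\ge p+q$. This follows from Theorem \ref{lower} when $m+n\le2p$, and is clear otherwise. Hence $U_s(K)\ge p$ and $u_s(K)\ge p+q$.

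By Theorem \ref{upper}, some set of $p+q$ crossing changes unknots $K$, so $u_s(K)=u(K)=p+q$. Theorem \ref{lower}, applied to that set, shows that it has $p$ changes of one sign and $q$ of the other. Thus $U_s(K)=p$. The upper bounds were obtained smoothly and the lower bounds topologically, so the values are the same in both categories.
\end{proof}

\section{Extensions}

\noindent\textbf{Generalized crossing changes.}\quad A \emph{generalized crossing change} adds a full twist to a family of parallel strands, half of which run in each direction. Livingston \cite{l} observed that the obstructions then available did not separate this operation from an ordinary crossing change. Theorem \ref{extend} does separate them, and by an arbitrarily large amount.

\begin{theorem}
When $g=1$, the knot $K$ of Section \ref{construction} can be converted into a ribbon knot by three generalized crossing changes, whatever the values of $p$ and $q$.
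\end{theorem}

\begin{proof}
We use Kirby calculus in the manner of \cite{l2}. Let $\gamma$ be a copy of $J$, lying in a small ball that misses $R$, which has $\eta_1$ as a meridian and meets $D_1$ once. Perform surgery on $\eta_1\cup\gamma$ with framings $0$ and $1$. Sliding the two strands of $R$ over $\gamma$ removes them from $D_1$, after which $\eta_1$ and $\gamma$ cancel. So the surgery converts $R$ into a knot $K^*\subset S^3$ in which the two strands are tied into $J$ with one full twist. It differs from $K$ by one ordinary crossing change.

On the other hand, sliding $\gamma$ over $\eta_1$ allows us to change crossings of $\gamma$ and to alter its framing by even integers. In this way the surgery link becomes a Hopf link with framings $0$ and $1$. One more slide makes it an unlink with framings $-1$ and $1$. These slides take place in the complement of $R$, and both components keep linking number zero with $R$. Blowing them down shows that $K^*$ is obtained from $R$ by two generalized crossing changes.
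\end{proof}

\noindent\textbf{Immersed disks.}\quad The \emph{4--dimensional clasp number} $c_4(K)$ is the least number of double points of a smooth, normally immersed disk in $B^4$ with boundary $K$. Owens and Strle \cite{os} proved that it is the minimum of $u_s$ over the smooth concordance class of $K$, and they asked whether $u_s$ is a concordance invariant. If it is, then $u_s=c_4$. The Main Theorem therefore has the following consequence.

\begin{corollary}
Either $c_4$ is unbounded on knots of 4--genus one, or the slicing number is not a concordance invariant.
\end{corollary}

We have not been able to decide which of these statements hold. For a general immersed disk, the element $w$ in the proof of Theorem \ref{extend} need not come from the knot group. One must then divide by $(t-1)^2C(A)$, and when $t$ has long Jordan blocks on $A$ this subspace can contain all of $C(B)$.

\begin{question}
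Is $c_4$ unbounded on the knots of 4--genus one constructed in Section \ref{construction}?
\end{question}

\end{document}
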